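\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\vspace{0.4cm}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\tCSP}{\operatorname{tCSP}}

\begin{document}
\title{The Reconstruction Threshold to Third Order\\ in Random Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari, Restrepo and Tetali found the leading term $(\Omega_k/k)\log k$ of the reconstruction threshold for a large family of random Boolean constraint satisfaction problems with clauses of length $k$. We determine the next two terms. The threshold is
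$\frac{\Omega_k}{k}\{\log k+\log\log k+\gamma_*(\lambda_k)+o(1)\}$,
where $\lambda_k\in[0,1]$ is an elementary statistic of the clauses and $\gamma_*$ is a universal function. Neither of the Fourier hypotheses of the earlier work is needed. For proper $q$-colorings of random graphs, Poisson trees and regular trees, the threshold is at degree $q\{\log q+\log\log q+\gamma_*(0)+o(1)\}$. In particular graph coloring and hypergraph $2$-coloring have the same constant term, as predicted by Budzynski and Semerjian. We prove that $0.828\le\gamma_*(0)\le0.937$; their numerical estimate is $0.871$. The main new ingredient is a one-sided contraction inequality that justifies exchanging the limits of large depth and large $k$.
\end{abstract}

\section{Introduction}

Draw a random instance of a Constraint Satisfaction Problem (CSP), draw one of its solutions uniformly, and reveal the values of all variables far from a given one. The \emph{reconstruction problem} asks whether these values carry information about the hidden variable. The density of constraints at which they begin to do so is believed to be the density at which the solutions break into clusters \cite{MM,KMRSZ}. It is also the natural target for sampling algorithms \cite{GZ}.

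The threshold is described by a recursion on probability distributions, and in general no formula for it is expected. One therefore looks for its expansion as the clause length $k$, or the number of colors $q$, grows. The third term of this expansion is the first one that distinguishes reconstruction from \emph{freezing}, where the distant values determine the hidden one with certainty. This paper identifies that term.

\subsection{Related work}

Montanari, Restrepo and Tetali \cite{MRT} introduced a family of Boolean ensembles containing hypergraph $2$-coloring, Not-All-Equal (NAE) $k$-SAT and $k$-XOR formulas. Under four structural conditions and two conditions on the Fourier expansion of the clauses, they showed that the threshold is $\frac{\Omega_k}{k}\{\log k+o(\log k)\}$. The freezing threshold of such ensembles was found by Molloy and Restrepo \cite{MR}. For NAE-SAT and hypergraph $2$-coloring, Gu \cite{Gu} recently found the exact reconstruction threshold when $k\le4$. For large $k$ we know of no non-reconstruction bound for these models beyond the leading term.

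More is known about colorings of trees \cite{BVVW,Sly,Efth}. Write the degree as $q(\log q+\log\log q+\gamma)$, with $q$ large. Sly \cite{Sly} proved non-reconstruction for $\gamma<1-\log2\approx0.307$. Freezing occurs for $\gamma>1$, and Sly and Zhang \cite{SZ} proved reconstruction for $\gamma\ge\beta^*$, for an unspecified constant $\beta^*<1$. The passage from trees to random graphs was developed in \cite{GM,MRT,CEJ,CKM}.

The work closest to ours is that of Budzynski and Semerjian \cite{BS}. By a non-rigorous analysis, in which $k$ or $q$ is sent to infinity before the depth, they predicted that graph coloring and hypergraph $2$-coloring have a common third-order constant, numerically about $0.871$. They also derived the lower bound $0.812$ for it. To our knowledge the prediction has remained open; see the recent discussion in \cite{WYYZ}. We take from \cite{BS} the limiting recursion (the case $\lambda=0$ of Eq.~(\ref{eq:limit}) below, in different notation), the idea of reweighting it so that it is measured by the functional we call $B$, and the expectation that the value $B=1$ is critical.

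\subsection{Summary of contributions}

\textbf{(a)} We determine the reconstruction threshold to third order for every ensemble in the family of \cite{MRT}, both on trees and on random instances. The third term depends on the ensemble through one parameter only.

\textbf{(b)} We remove both Fourier conditions of \cite{MRT}.

\textbf{(c)} We determine the threshold to the same order for proper colorings. This closes the gap between \cite{Sly} and \cite{SZ} and, together with (a), proves the expansions predicted in \cite{BS}.

\textbf{(d)} We characterize the constant by a recursion free of $k$ and $q$, and give explicit bounds on it. We do not obtain a closed form or certify the digits $0.871$, and we make no claim about the clustering threshold.

\medskip

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the results. Section~\ref{sec:limit} studies the limiting recursion. Sections~\ref{sec:binary} and~\ref{sec:color} apply it to binary tree ensembles and to colorings. Appendix~\ref{sec:app} passes from trees to random instances in the binary case.

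\section{Definitions}\label{sec:def}

\emph{Binary $k$-CSP ensemble.} Let $p$ be a distribution on clauses $\varphi:\{-1,1\}^k\to\{0,1\}$, not concentrated on the constant $1$. An instance of $\CSP(n,\alpha,p)$ has $n$ variables and $m=\lfloor\alpha n\rfloor$ independent constraints. Each applies a clause drawn from $p$ to $k$ independent uniform variables. We write $\mu$ for the uniform measure on the solutions.

Let $\|\varphi\|_\theta^2$ be the probability that $\varphi(x)=1$ when the $x_i$ are independent with mean $\theta$. Put $\|\varphi\|=\|\varphi\|_0$ and $\beta=\beta(\varphi)=1-\|\varphi\|^2$. The Fourier expansion $\varphi(x)=\sum_{Q\subseteq[k]}\varphi_Qx_Q$, where $x_Q=\prod_{i\in Q}x_i$, extends $\varphi$ to $[-1,1]^k$.

\bigskip

\emph{Reconstruction.} Two variables are adjacent if they share a constraint. Let $\mu_{i,\sim r}$ be the joint law under $\mu$ of $x_i$ and the variables at distance at least $r$ from $i$, and let $\mu_i$, $\mu_{\sim r}$ be its marginals. The problem is \emph{unsolvable} if
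\[
\lim_{r\to\infty}\limsup_{n\to\infty}\E\|\mu_{i,\sim r}-\mu_i\mu_{\sim r}\|_{\rm TV}=0,
\]
and \emph{solvable} otherwise. The same definition applies to proper $q$-colorings of a random graph with $n$ vertices and $\alpha n$ edges. We only consider densities at which solutions exist with high probability (w.h.p.).

\bigskip

\emph{Tree ensembles.} In $\tCSP(\alpha,p)$ each variable has a Poisson$(k\alpha)$ number of child clauses drawn from $p$, and each clause has $k-1$ child variables. The root receives a uniform value. Given the value of a variable, the children of each of its clauses receive a uniform assignment satisfying that clause. For colorings we use the Poisson$(d)$ Galton--Watson tree and the $d$-ary tree, and each child receives a uniform color different from that of its parent.

The problem is \emph{tree-solvable} if the conditional law of the root, given the tree and the values in generation $\ell$, does not tend in probability to the uniform law as $\ell\to\infty$. These conditional laws form a backward martingale in $\ell$. Deleting branches only removes information, so tree-solvability is monotone in $\alpha$ and in $d$. We call the thresholds $\alpha_{\rm tree}$ and $d_{\rm tree}$.

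\bigskip

\emph{Bias distributions.} Let $\cM$ be the space of finite signed measures on the open interval $(-1,1)$ that are invariant under $h\mapsto-h$. A \emph{test function} is a measurable, locally bounded, symmetric function $g$ on $[0,\infty)^2$ that is homogeneous of degree one and vanishes on the axes. A measure $\sigma\in\cM$ is determined by the numbers
\[
\sigma[g]=\int g(1+h,1-h)\,\sigma(dh).
\]
Define a product by
\[
(\sigma*\tau)[g]=\iint g\big((1+h)(1+h'),(1-h)(1-h')\big)\,\sigma(dh)\tau(dh').
\]
With the total variation norm, $\cM$ is a commutative Banach algebra with unit $\delta_0$, and $\exp$ denotes its exponential.

The \emph{bias} of an observation of a uniform sign is the conditional mean of the sign given the observation. If two conditionally independent observations have symmetric bias laws whose restrictions to $(-1,1)$ are $\sigma$ and $\tau$, then by Bayes' rule the restricted bias law of the pair is $\sigma*\tau$. We use the Bhattacharyya parameter and the mean conditional variance,
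\[
B(\sigma)=\sigma\big[\sqrt{ab}\big]=\int\sqrt{1-h^2}\,d\sigma,\qquad
V(\sigma)=\sigma\Big[\frac{2ab}{a+b}\Big]=\int(1-h^2)\,d\sigma .
\]
Note that $B(\sigma*\tau)=B(\sigma)B(\tau)$, so $B(\exp\sigma)=e^{B(\sigma)}$.

\bigskip

\emph{The limiting recursion.} For a test function $g$ and $\lambda\in[0,1]$, set
\[
g^\sharp(a,b)=g(a+b,a)+g(a+b,b)-(a+b)g(1,1),\qquad
(A_\lambda\sigma)[g]=\sigma\big[\lambda g+(1-\lambda)g^\sharp\big].
\]
Explicitly, $\int f\,d(A_0\sigma)=\int\{(3+h)f(\frac{1-h}{3+h})-2f(0)\}\,\sigma(dh)$ for even $f$.

Call $\sigma$ \emph{admissible} if $\sigma+c\delta_0\ge0$ for some $c$. In that case $\exp\sigma\ge0$. If $\nu\ge0$, then $A_\lambda\nu$ is admissible. For real $\gamma$ we can therefore define nonnegative measures by
\begin{equation}\label{eq:limit}
\nu_0=0,\qquad \nu_{\ell+1}=\Phi\nu_\ell,\qquad\text{where }\ \Phi\nu=e^{-\gamma}\exp(A_\lambda\nu).
\end{equation}
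The constant in our results is
\begin{equation}\label{eq:gamma}
\gamma_*(\lambda)=\inf\{\gamma:\ B(\nu_\ell)\le1\text{ for every }\ell\}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Binary $k$-CSP ensembles}

We use the four structural conditions of \cite{MRT}.

\medskip
\emph{1. Permutation symmetry.} The law $p$ is invariant under permutations of the $k$ arguments.

\emph{2. Balance.} Every clause in the support of $p$ satisfies $\varphi(-x)=\varphi(x)$.

\emph{3. Feasibility.} No such clause vanishes at two points that differ in exactly one coordinate.

\emph{4. Dominance of balanced assignments.} $\E_\varphi\log\|\varphi\|_\theta\le\E_\varphi\log\|\varphi\|$ for all $\theta\in[-1,1]$.

\medskip
\noindent By conditions 2 and 3, $\varphi_Q=0$ when $|Q|$ is odd, $\beta\le1/2$, and $\sum_{Q\ni i}\varphi_Q^2=\beta/2$ for each $i$. We will use the identities
\begin{equation}\label{eq:parseval}
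\sum_{Q\ne\emptyset}\varphi_Q^2=\beta(1-\beta),\qquad \sum_Q|Q|\varphi_Q^2=\frac{k\beta}2 .
\end{equation}

\noindent\textbf{Results.} Let $J(\varphi)$ be the probability that $\varphi$ vanishes both at a uniform point $x$ and at the point obtained by flipping $x_1$ and $x_2$. Define
\[
\frac1{\Omega_k}=\E_\varphi\frac{\beta(\varphi)}{\|\varphi\|^2},\qquad
\lambda_k=\Omega_k\,\E_\varphi\frac{J(\varphi)}{\|\varphi\|^2}\in[0,1].
\]
The number $\Omega_k$ is the one in \cite{MRT}. The number $\lambda_k$ measures how often a clause that forces one variable acts as a parity check between it and a second variable.

\begin{proposition}\label{prop:gamma}
The function $\gamma_*$ is continuous and nondecreasing on $[0,1]$. With $c_0=3-2\sqrt2$,
\[
1-c_0(1-\lambda)\le\gamma_*(\lambda)\le1-\frac{c_0}{e}(1-\lambda).
\]
In particular $0.828\le\gamma_*(0)\le0.937$, and $\gamma_*(\lambda)=1$ exactly when $\lambda=1$.
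\end{proposition}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, let $k\ge k_0(\eps)$, and let $p$ satisfy conditions 1--4. For $\alpha\le(1-\eps)\Omega_k\log2$, an instance of $\CSP(n,\alpha,p)$ is satisfiable w.h.p. In this range the reconstruction problem is unsolvable if $\alpha<\alpha_{\rm r}(k)$ and solvable if $\alpha>\alpha_{\rm r}(k)$, where
\[
\alpha_{\rm r}(k)=\frac{\Omega_k}{k}\,\{\log k+\log\log k+\gamma_*(\lambda_k)+o(1)\}.
\]
The error term tends to zero as $k\to\infty$, uniformly in $p$.
\end{theorem}

\textbf{Example: hypergraph $2$-coloring and NAE $k$-SAT.} Each clause vanishes at two antipodal points, so $\Omega_k=2^{k-1}-1$ and $\lambda_k=0$.

\medskip

\textbf{Example: $k$-XOR formulas.} For even $k$ and uniform right-hand sides, $\Omega_k=\lambda_k=1$. We recover the known fact that the constant is the freezing constant $1$. Mixtures of XOR and NAE clauses realize every $\lambda_k\in[0,1]$.

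\medskip

\textbf{Example: no ties.} For even $k$, let $\varphi(x)=\mathbb I(\sum_is_ix_i\ne0)$ with independent uniform signs $s_i$. Condition 4 follows from Jensen's inequality. Here $\Omega_k=2^k/\binom k{k/2}-1$ and $\lambda_k=k/(2k-2)$. A fraction of order $k^{-1/2}$ of the variance of $\varphi$ lies on sets of size two, so this ensemble is not covered by \cite{MRT}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}\hline
 & Reconstruction threshold\\\hline
$2$-coloring, NAE-SAT & $\frac{2^{k-1}}k[\log k+\log\log k+\gamma_*(0)+o(1)]$\\\hline
No ties & $\frac{\Omega_k}k[\log k+\log\log k+\gamma_*(1/2)+o(1)]$\\\hline
XOR-SAT & $\frac1k[\log k+\log\log k+1+o(1)]$\\\hline
\end{tabular}
\end{center}

\subsection{$q$-ary ensembles: graph coloring}

We quote the following result.

\begin{theorem}[\cite{MRT}; see also \cite{CEJ}]\label{thm:known}
Let $q$ be large enough and $\alpha<(q-1)\log(q-1)$. Reconstruction is solvable for the proper $q$-colorings of a random graph with $n$ vertices and $\alpha n$ edges if and only if it is tree-solvable on the Poisson$(2\alpha)$ Galton--Watson tree.
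\end{theorem}

Our result for colorings is the following.

\begin{theorem}\label{thm:color}
For proper $q$-colorings of Poisson trees, and also of $d$-ary trees,
\[
d_{\rm tree}(q)=q\,\{\log q+\log\log q+\gamma_*(0)+o(1)\}.
\]
Hence, in the range of Theorem~\ref{thm:known}, the reconstruction threshold of the random graph is
\[
\alpha_{\rm r}(q)=\frac q2\,\{\log q+\log\log q+\gamma_*(0)+o(1)\}.
\]
\end{theorem}

\subsection{General strategy}

At any fixed depth, the rescaled bias law of the root is close to $\nu_\ell$ when $k$ is large. This does not suffice. For $\gamma<1$ the total mass of $\nu_\ell$ diverges with $\ell$, and at large depth no variable of the actual tree is frozen. We proceed in four steps.

\smallskip
\noindent\textbf{(1)} We show that either $B(\nu_\ell)\le1$ for all $\ell$, or $V(\nu_\ell)\to\infty$. Above $\gamma_*$, moreover, $B(\nu_\ell)$ stays bounded away from $1$.

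\noindent\textbf{(2)} We introduce a one-sided distance in which the local Lipschitz constant of $\Phi$ at $\nu_\ell$ is at most $B(\nu_{\ell+1})$. Above $\gamma_*$, errors therefore do not accumulate. We bound the error of one step in terms of $B$ alone, without reference to frozen variables. This gives reconstruction.

\noindent\textbf{(3)} Below $\gamma_*$, the approximation at fixed depth makes the rescaled conditional variance large, and a scalar inequality then removes the remaining information. A two-stage scheme of this kind goes back to Sly \cite{Sly}.

\noindent\textbf{(4)} We pass to random instances by the planting method of Achlioptas and Coja-Oghlan \cite{AC}.

\section{The limiting recursion and its stability}\label{sec:limit}

Let $\cG$ be the set of concave test functions with $0\le g(a,b)\le\sqrt{ab}$. It contains the functions that define $B$ and $V$. For $\sigma\in\cM$ put
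\[
N(\sigma)=\sup_{g\in\cG}\sigma[g]\ge0 .
\]
The functional $N$ is subadditive and positively homogeneous. For $\nu\ge0$ we have $N(\nu)=B(\nu)$ and $N(-\nu)=0$. For bias laws, $N(\rho-\nu)=0$ is the usual degradation order on symmetric channels \cite{RU}: it says that $\rho$ is at least as informative as $\nu$.

The aim of this section is the following theorem, which will be applied to both kinds of model.

\begin{theorem}\label{thm:compare}
Let $K\to\infty$ along a sequence, and let $\Omega\ge1$, $\lambda'\in[0,1]$ and $\Gamma$ depend on $K$, with
\[
\lambda'\to\lambda,\qquad \Gamma=\log K+\log\log K+\gamma+o(1).
\]
Let $\eta$ be Poisson$(\Gamma\Omega)$; if $\Omega=K$, it may instead be the constant $\Gamma K$. Suppose that nonnegative measures $\omega_\ell,\widehat\omega_\ell\in\cM$ satisfy $\omega_0=0$ and $\omega_{\ell+1}=\E\,\widehat\omega_\ell^{*\eta}$. Let $u_\ell$ be the total mass of $\omega_\ell$, and put $D_\ell=\Omega\widehat\omega_\ell-(\Omega-1)\delta_0$. Assume that for all $\ell$ and all $g\in\cG$,
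\begin{gather}
0\le D_\ell[g]\le g(1,1),\qquad u_{\ell+1}\le e^{-\Gamma(1-Ku_\ell)},\label{eq:H1}\\
-(Ku_\ell)^2\le D_\ell[g]-K(A_{\lambda'}\omega_\ell)[g]\le6\big(KB(\omega_\ell)\big)^2+B(\omega_\ell).\label{eq:H2}
\end{gather}
Then $K\Gamma u_\ell=O(1)$ for each fixed $\ell$, and the following hold.

\textbf{(a)} If $\gamma>\gamma_*(\lambda)$, then $\sup_\ell K\Gamma B(\omega_\ell)\le1$ for all large $K$.

\textbf{(b)} If $\gamma<\gamma_*(\lambda)$, then $\lim_{\ell\to\infty}\liminf_{K\to\infty}K\Gamma V(\omega_\ell)=\infty$.
\end{theorem}

The proof follows five lemmas.

\begin{lemma}\label{lem:g}
Let $g\in\cG$.

\textbf{(a)} In each variable $g$ is nondecreasing and subadditive, and
\[
|g(a,b)-g(a',b)|\le|a-a'|\sqrt{b/\min(a,a')}.
\]

\textbf{(b)} If $a\le a'$ and $b\le b'$, then $g(a,b)+g(a',b')\ge g(a,b')+g(a',b)$.

\textbf{(c)} The function $\psi(a,b)=g(a+b,b)-bg(1,1)$ is concave, with $0\le\psi(a,b)\le a$ and $\psi(a,0)=0$. Moreover $g^\sharp(a,b)=\psi(a,b)+\psi(b,a)$ belongs to $\cG$, and $g^\sharp\le g$.
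\end{lemma}

\begin{proof}
A nonnegative concave function on $[0,\infty)$ is nondecreasing and subadditive, and its slope at $a$ is at most its value divided by $a$. This gives (a). Since $g(a,b)=bg(a/b,1)$, the slope in $a$ is a nonincreasing function of $a/b$. It is therefore nondecreasing in $b$, which gives (b). The bounds on $\psi=g(a+b,b)-g(b,b)$ follow from (a), and $g^\sharp\le g$ is (b) with $a'=b'=a+b$.
\end{proof}

\begin{lemma}\label{lem:N}
If $\nu\ge0$, then $N(\nu*\sigma)\le B(\nu)N(\sigma)$ for all $\sigma\in\cM$. If $\sigma$ and $\sigma'$ are admissible, then
\begin{equation}\label{eq:exp}
N(\exp\sigma'-\exp\sigma)\le e^{B(\sigma)}\big(e^{N(\sigma'-\sigma)}-1\big).
\end{equation}
For $\rho,\nu\ge0$ we have $B(\Phi\nu)\le e^{-\gamma+B(\nu)}$, $\ N(A_{\lambda'}\nu-A_\lambda\nu)\le(\lambda'-\lambda)_+B(\nu)$, and
\begin{equation}\label{eq:contract}
N(\Phi\rho-\Phi\nu)\le B(\Phi\nu)\big(e^{N(\rho-\nu)}-1\big).
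\end{equation}
\end{lemma}

\begin{proof}
For $g\in\cG$, the function $(a,b)\mapsto\int g((1+h)a,(1-h)b)\,\nu(dh)$ is a nonnegative concave test function, and it is at most $B(\nu)\sqrt{ab}$. This proves the first claim.

Put $\sigma_t=(1-t)\sigma+t\sigma'$ and $\delta=N(\sigma'-\sigma)$. Then
\[
\exp\sigma'-\exp\sigma=\int_0^1\exp(\sigma_t)*(\sigma'-\sigma)\,dt .
\]
Here $\exp\sigma_t\ge0$ and $B(\exp\sigma_t)\le e^{B(\sigma)+t\delta}$. Applying the first claim and integrating gives (\ref{eq:exp}).

The next two claims follow from $0\le g^\sharp\le g$. Finally, $\lambda g+(1-\lambda)g^\sharp\in\cG$, so $N(A_\lambda\sigma)\le N(\sigma)$ for all $\sigma$. Hence (\ref{eq:exp}) implies (\ref{eq:contract}).
\end{proof}

The bound on $B(\Phi\nu)$ shows that $\gamma_*\le1$, and $B(\nu_1)=e^{-\gamma}$ shows that $\gamma_*\ge0$.

\begin{lemma}\label{lem:mono}
For each $g\in\cG$, the sequence $\nu_\ell[g]$ is nondecreasing. If $\gamma=\gamma_*(\lambda)+\eps$ with $\eps>0$, then $B(\nu_\ell)\le e^{-\eps}$ for all $\ell$.
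\end{lemma}

\begin{proof}
By (\ref{eq:contract}), $N(\rho-\nu)=0$ implies $N(\Phi\rho-\Phi\nu)=0$. Since $N(\nu_0-\nu_1)=0$, the first claim follows. Let $\nu'_\ell$ be the iterates for some $\gamma'<\gamma$. The same implication gives, by induction, $\nu_\ell[g]\le e^{\gamma'-\gamma}\nu'_\ell[g]$ for all $g\in\cG$. Now let $\gamma'$ approach $\gamma_*(\lambda)$ within the set in (\ref{eq:gamma}).
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\gamma=\gamma_*(\lambda)+\eps$ with $\eps>0$. Put $b=e^{-\eps}$ and $\kappa(\eps)=1-be^{1-b}>0$. Suppose that $\rho_0=0$, that $\rho_\ell\ge0$, and that $N(\rho_{\ell+1}-\Phi\rho_\ell)\le\kappa(\eps)$ whenever $B(\rho_\ell)\le1$. Then $B(\rho_\ell)\le1$ for all $\ell$.
\end{lemma}

\begin{proof}
We show by induction that $N(\rho_\ell-\nu_\ell)\le1-b$. By Lemma~\ref{lem:mono}, this bound implies $B(\rho_\ell)\le1$. By (\ref{eq:contract}) it then gives
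\[
N(\rho_{\ell+1}-\nu_{\ell+1})\le\kappa(\eps)+b(e^{1-b}-1)=1-b .
\]
\end{proof}

The next lemma shows that the iterates cannot leave the region $B\le1$ and remain bounded. It is the reason that our upper and lower bounds match.

\begin{lemma}\label{lem:dich}
If $\gamma<\gamma_*(\lambda)$, then $V(\nu_\ell)\to\infty$.
\end{lemma}

\begin{proof}
Write $B_\ell=B(\nu_\ell)$ and $V_\ell=V(\nu_\ell)$. Both are nondecreasing. We assume that $V_\ell$ is bounded and prove that $B_\ell\le1$ for all $\ell$.

For real $t$, let $c_t(a,b)=\sqrt{ab}\,\cos(t\log(a/b))$. By symmetry,
\[
\sigma[c_t]=\int(1+h)^{1/2+it}(1-h)^{1/2-it}\,\sigma(dh),
\]
so $\sigma\mapsto\sigma[c_t]$ is multiplicative. Put $r_t=c_t-c_t^\sharp$, $f_\ell(t)=\nu_\ell[c_t]$ and $R_\ell(t)=\nu_\ell[r_t]$. Then
\begin{equation}\label{eq:f}
f_{\ell+1}(t)=\exp\{-\gamma+f_\ell(t)-(1-\lambda)R_\ell(t)\}.
\end{equation}
Each $f_\ell$ is continuous, and $0\le f_\ell\le f_\ell(0)=B_\ell$. When $a+b=1$,
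\[
r_t(a,b)=\operatorname{Re}\big[(1-a^{1/2+it})(1-b^{1/2-it})\big].
\]
Suppose that $a\le1/2$ and $|t|\le1$. The first factor and its first four $t$-derivatives are $O(1)$. The second factor and its first four $t$-derivatives are $O(a)$. By symmetry, $\partial_t^jr_t=O(ab)$ on the segment $a+b=1$ for $0\le j\le4$. So on $[-1,1]$ the even function $R_\ell$ and its first four derivatives are $O(V_\ell)$, and are thus bounded uniformly in $\ell$.

\smallskip
\emph{Step 1: $B_\ell$ is bounded.} By (\ref{eq:f}), there is a $C$ with $f_{\ell+1}\ge e^{f_\ell-C}$ on $[-1,1]$. Choose $M$ such that $e^{x-C}\ge x+1$ for $x\ge M$. If $B_\ell>M$ for some $\ell$, then $f_\ell>M$ on an interval around $0$, and $f_{\ell+j}\ge M+j$ on that interval for all $j$. The identity $\int_{\mathbb R}\frac{\cos(tL)}{\cosh(\pi t)}dt=\frac1{\cosh(L/2)}$ gives
\[
V_\ell=\int_{\mathbb R}\frac{f_\ell(t)}{\cosh(\pi t)}\,dt .
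\]
As $f_\ell\ge0$, the sequence $V_\ell$ would be unbounded. Hence $B_\ell\uparrow B_\infty<\infty$.

\smallskip
\emph{Step 2: $f_\ell$ has a continuous limit.} The two functions $g=\frac12\big(\sqrt{ab}\pm c_t/(1+4t^2)\big)$ belong to $\cG$, because
\[
\partial_a^2g(a,1)=-\tfrac18a^{-3/2}\big(1\pm\cos(t\log a)\big)\le0 .
\]
By Lemma~\ref{lem:mono}, $|f_{\ell'}(t)-f_\ell(t)|\le(1+4t^2)|B_{\ell'}-B_\ell|$. So $f_\ell$ converges locally uniformly to a continuous function $f\le f(0)=B_\infty$.

\smallskip
\emph{Step 3: $B_\infty\le1$.} If $\lambda=1$, then $e^{-\gamma}=B_\infty e^{-B_\infty}\le1/e$. Thus $\gamma\ge1$, and $B_\ell\le1$ by induction. Now let $\lambda<1$. For $a+b=1$,
\[
\partial_t^2r_t\big|_{t=0}=\sqrt a\log^2a+\sqrt b\log^2b-\sqrt{ab}\log^2\frac ab
\ \ge\ 2\sqrt{ab}\,\log a\log b\ \ge\ 2(ab)^{3/2}.
\]
For $\ell\ge1$, the Cauchy--Schwarz inequality and $V_\ell\ge V_1=e^{-\gamma}$ give
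\[
R_\ell''(0)\ge\frac12\int(1-h^2)^{3/2}d\nu_\ell\ge\frac{V_\ell^2}{2B_\ell}\ge\frac{e^{-2\gamma}}{2B_\infty}.
\]
By Taylor's formula there are $c,t_0>0$, independent of $\ell\ge1$, with $R_\ell(t)\ge R_\ell(0)+ct^2$ for $|t|\le t_0$. Compare (\ref{eq:f}) at $t$ and at $0$, and let $\ell\to\infty$. This gives
\[
f(t)e^{-f(t)}<B_\infty e^{-B_\infty}\qquad\text{for }0<|t|\le t_0 .
\]
If $B_\infty>1$, then $1<f(t)\le B_\infty$ for small $t$. This is a contradiction, since $xe^{-x}$ decreases on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\rho_\ell=K\Gamma\omega_\ell$, and note that $K\Gamma e^{-\Gamma}=e^{-\gamma+o(1)}$. By (\ref{eq:H1}), $K\Gamma u_{\ell+1}\le\exp(-\gamma+o(1)+K\Gamma u_\ell)$. So the mass $K\Gamma u_\ell$ of $\rho_\ell$ is $O(1)$ for fixed $\ell$. We claim that for each constant $M$, uniformly in $\ell$,
\begin{align}
N(\rho_{\ell+1}-\Phi\rho_\ell)&=o(1)\quad\text{if }B(\rho_\ell)\le M,\label{eq:up}\\
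N(\Phi\rho_\ell-\rho_{\ell+1})&=o(1)\quad\text{if }K\Gamma u_\ell\le M.\label{eq:down}
\end{align}

Suppose first that $\eta$ is Poisson. Then $\omega_{\ell+1}=e^{-\Gamma}\exp(\Gamma D_\ell)$. Hence $\rho_{\ell+1}=e^{-\gamma}\exp\sigma$, where $\sigma=\Gamma D_\ell+o(1)\delta_0$ is admissible. If $B(\rho_\ell)\le M$, then (\ref{eq:H2}) gives
\[
N(\sigma-A_\lambda\rho_\ell)\le6M^2/\Gamma+M/K+|\lambda'-\lambda|M+o(1)=o(1).
\]
In particular $B(\sigma)\le M+o(1)$. If $K\Gamma u_\ell\le M$, then $B(\rho_\ell)\le M$, and also
\[
N(A_\lambda\rho_\ell-\sigma)\le M^2/\Gamma+|\lambda'-\lambda|M+o(1)=o(1).
\]
Both claims now follow from (\ref{eq:exp}).

Suppose next that $\Omega=K$ and $\eta=d=\Gamma K$. By (\ref{eq:H1}), $N(\pm(\widehat\omega_\ell-\delta_0))\le1/K$, and $b=B(\widehat\omega_\ell)$ lies in $[1-1/K,1]$. A telescoping sum and Lemma~\ref{lem:N} give
\[
N\big(\pm(\widehat\omega_\ell^{*j}-\widehat\omega_\ell^{*d})\big)\le\frac{|j-d|}K\,b^{\min(j,d)}\le\frac{|j-d|}K\,e^{2|j-d|/K}\,e^{d(b-1)}.
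\]
Average over $j\sim{\rm Poisson}(d)$. Since $\sqrt d=o(K)$, the result is $o(1)e^{d(b-1)}$. Also $K\Gamma e^{d(b-1)}=e^{-\gamma+B(\sigma)}=O(1)$, with $\sigma$ as above. Thus $N(\pm(\rho_{\ell+1}-e^{-\gamma}\exp\sigma))=o(1)$, and the claims hold in this case too.

Part (a) follows from (\ref{eq:up}) and Lemma~\ref{lem:stable}. For part (b), Eqs.~(\ref{eq:contract}) and (\ref{eq:down}) show by induction that $N(\nu_\ell-\rho_\ell)\to0$ for each fixed $\ell$. Hence $\liminf_KV(\rho_\ell)\ge V(\nu_\ell)$, and Lemma~\ref{lem:dich} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Let $\gamma=\gamma_*(\lambda)+\eps$, and let $\rho_\ell$ be the iterates (\ref{eq:limit}) for the parameters $(\gamma,\lambda')$. If $B(\rho_\ell)\le1$, Lemma~\ref{lem:N} gives $N(\rho_{\ell+1}-\Phi\rho_\ell)\le e\,(e^{(\lambda'-\lambda)_+}-1)$. Whenever this is at most $\kappa(\eps)$, Lemma~\ref{lem:stable} yields $\gamma_*(\lambda')\le\gamma_*(\lambda)+\eps$. This proves monotonicity and continuity.

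For $g=\sqrt{ab}$ and $z=\sqrt{1-h^2}$ we have
\[
(g-g^\sharp)(1+h,1-h)=(\sqrt{1+z}-1)^2\in[c_0z^2,\,c_0z].
\]
Writing $c=c_0(1-\lambda)$, we obtain
\[
-\gamma+(1-c)B_\ell\le\log B_{\ell+1}\le-\gamma+B_\ell-cV_\ell .
\]
If $\gamma>\gamma_*(\lambda)$, then $B_\infty\le1$, so $\gamma\ge(1-c)B_\infty-\log B_\infty\ge1-c$. If $\gamma=1-c/e$, then $B_1\le1$ and $V_\ell\ge e^{-\gamma}\ge1/e$ for $\ell\ge1$, so $B_\ell\le1$ by induction.
\end{proof}

\section{Tree reconstruction for binary $k$-CSP ensembles}\label{sec:binary}

\begin{theorem}\label{thm:tree}
Uniformly over all $p$ satisfying conditions 1--3,
\[
\alpha_{\rm tree}(k)=\frac{\Omega_k}k\,\{\log k+\log\log k+\gamma_*(\lambda_k)+o(1)\}.
\]
\end{theorem}

\subsection{One step of the recursion}

Set $K=k-1$, $\Omega=\Omega_k$ and $\Gamma=k\alpha/\Omega$. Let $H_\ell$ be the bias of the root given the tree and generation $\ell$. Its law is symmetric, by balance. Let $\omega_\ell$ be the restriction of this law to $(-1,1)$. Define $\widehat\omega_\ell$ in the same way for a root with exactly one clause, observed at generation $\ell+1$. Then $\omega_0=0$ and $\omega_{\ell+1}=\E\,\widehat\omega_\ell^{*\eta}$, with $\eta\sim{\rm Poisson}(\Gamma\Omega)$.

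Let $h=(h_1,\dots,h_K)$ consist of independent copies of $H_\ell$. If the $j$-th child has value $x_j$, the observation below it has density $1+x_jh_j$ with respect to its unconditional law. So if the root has value $\pm1$, the observation below the clause has density $\varphi(\pm1,h)/\|\varphi\|^2$ with respect to the product of these laws. Writing $v(h)=(\varphi(1,h),\varphi(-1,h))$, we get
\begin{equation}\label{eq:clause}
\widehat\omega_\ell[g]=\E_\varphi\frac{\E_h\,g(v(h))}{\|\varphi\|^2}.
\end{equation}

Write $h_j=y_j(1-2w_j)$, where $y$ is uniform on $\{-1,1\}^K$ and independent of $w\in[0,1/2]^K$. Let $z$ have independent coordinates $z_j=\pm1$, with $\Prob(z_j=-1)=w_j$. By multilinearity, $v(h)$ equals $v_w(y):=\E_z\,v(yz)$.

By feasibility, $v(y)$ is $(1,1)$, $(1,0)$ or $(0,1)$. Call $y$ \emph{free} in the first case and \emph{forcing} otherwise. It is forcing with probability $2\beta$. For a fixed clause and $g\in\cG$, define
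\[
\Delta(w)=\E_y\,g(v_w(y))-\E_y\,g(v(y))=\E_y\,g(v_w(y))-(1-2\beta)g(1,1).
\]
Since $\E_\varphi\frac{1-2\beta}{1-\beta}=1-1/\Omega$, Eq.~(\ref{eq:clause}) becomes
\begin{equation}\label{eq:D}
D_\ell[g]=\Omega\,\E_\varphi\frac{\E_w\Delta(w)}{\|\varphi\|^2}.
\end{equation}
The next lemma says that the children act almost additively, with constants that do not depend on $k$. Let $w^j$ be the vector $w$ with all coordinates except the $j$-th set to zero.

\begin{lemma}\label{lem:add}
Let $S=\sum_{i<j}\sqrt{w_iw_j}$, and let $n_+$ be the number of nonzero $w_j$. Then $0\le\Delta(w)\le\beta g(1,1)\le\beta$, and
\[
-\beta\binom{n_+}2\le\Delta(w)-\sum_{j=1}^K\Delta(w^j)\le24\beta S .
\]
\end{lemma}

\begin{proof}
Jensen's inequality in $z$ gives $\Delta(w)\ge\Delta(w^j)\ge0$ for each $j$. Jensen's inequality in $y$ gives $\Delta(w)\le\beta g(1,1)$, because $\E_yv_w(y)=(1-\beta,1-\beta)$. Therefore $\sum_j\Delta(w^j)-\Delta(w)\le\beta(n_+-1)_+$, which proves the lower bound.

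The upper bound is clear if $S\ge1/4$. Assume that $S<1/4$ and that $w_1$ is the largest coordinate. Then $\sum_{j\ge2}w_j\le S$, so $\sum_jw_j\le3/4$. Hence a coordinate of $v(y)$ that equals $1$ is at least $1/4$ in $v_w(y)$ and in every $v_{w^j}(y)$. We bound the contributions of forcing and free $y$ to $\Delta(w)-\sum_j\Delta(w^j)$ separately.

\emph{Forcing $y$.} Say $v(y)=(1,0)$, so that $g(v(y))=0$. Then $v_w(y)=(a,b)$ with $b\le\sum_jw_j$. By feasibility $v_{w^j}(y)=(a_j,w_j)$, and we have $|a-a_j|\le\sum_{i\ne j}w_i$. By Lemma~\ref{lem:g}(a),
\[
g(a,b)\le\sum_jg(a,w_j)\le\sum_jg(a_j,w_j)+2\sum_j\sqrt{w_j}\sum_{i\ne j}w_i\le\sum_jg(a_j,w_j)+4S .
\]
So forcing $y$ contribute at most $8\beta S$.

\emph{Free $y$.} On $[1/4,1]^2$ the function $g$ is $2$-Lipschitz for the $\ell_1$ norm. So the contribution of $y$ is at most
\[
2|v_w(y)-v_{w^1}(y)|_1+2\sum_{j\ge2}|v_{w^j}(y)-v(y)|_1 .
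\]
For any fixed sign vectors $z,z'$, comparison with $(1,1)$ gives $\E_y|v(yz)-v(yz')|_1\le4\beta$. Each of the two terms therefore has mean at most $8\beta\sum_{j\ge2}w_j\le8\beta S$.
\end{proof}

\begin{lemma}\label{lem:binhyp}
The hypotheses (\ref{eq:H1}) and (\ref{eq:H2}) hold with $\lambda'=\lambda_k$.
\end{lemma}

\begin{proof}
The bounds $0\le D_\ell[g]\le g(1,1)$ follow from (\ref{eq:D}) and Lemma~\ref{lem:add}. A clause determines the root if its children are all determined and their values are forcing. This has probability $(1-u_\ell)^K/\Omega$. Hence $u_{\ell+1}\le\exp\{-\Gamma(1-u_\ell)^K\}$, which completes (\ref{eq:H1}).

To compute $\Delta(w^j)$, pair each $y$ with the vector $y'$ obtained by flipping $y_j$. Let $J_j$ be defined like $J(\varphi)$, with the coordinates of the root and of the $j$-th child flipped. With probability $2J_j$, both $y$ and $y'$ are forcing. By feasibility they force opposite values, and $y$ contributes $g(w_j,1-w_j)$. With probability $2(\beta-J_j)$, $y$ is forcing and $y'$ is free. Together they then contribute
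\[
g(1,w_j)+g(1,1-w_j)-g(1,1)=g^\sharp(w_j,1-w_j).
\]
Pairs of free vectors contribute nothing. By homogeneity,
\[
\Delta(w^j)=\big(J_j\,g+(\beta-J_j)g^\sharp\big)(1+h_j,1-h_j).
\]
By permutation symmetry, replacing $\Delta(w)$ by $\sum_j\Delta(w^j)$ in (\ref{eq:D}) gives $K(A_{\lambda_k}\omega_\ell)[g]$.

Finally, $\E\binom{n_+}2\le(Ku_\ell)^2$. Also $\sqrt{w_j}\le\sqrt{(1-h_j^2)/2}$, so $\E S\le(KB(\omega_\ell))^2/4$. Thus Lemma~\ref{lem:add} gives (\ref{eq:H2}).
\end{proof}

\subsection{Reconstruction}

The following lemma takes the place of the Fourier conditions of \cite{MRT}. There, the bound on a single clause by the function $F$ below was obtained only for nonnegative biases.

\begin{lemma}\label{lem:scalar}
Let $k\ge8$ and $\theta_\ell=\E H_\ell^2=1-V(\omega_\ell)$. Then $1-\theta_{\ell+1}\ge e^{-\Gamma F(\theta_\ell)}$, where
\[
F(\theta)=\Omega\,\E_\varphi\frac2{k\|\varphi\|^2}\sum_{Q\ne\emptyset}|Q|\varphi_Q^2\,\theta^{|Q|-1}
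\le\min\Big\{\frac{1+\theta^{k/8}}2,\ \frac{4\theta}{k(1-\theta)}\Big\}.
\]
\end{lemma}

\begin{proof}
For $\nu,\nu'\ge0$ we have the known inequality (see, e.g., \cite{Gu})
\[
V(\nu*\nu')=\iint\frac{(1-h^2)(1-h'^2)}{1+hh'}\,d\nu\,d\nu'\ge V(\nu)V(\nu').
\]
It follows from $1/(1+x)\ge1-x$ and symmetry. Hence $V(\omega_{\ell+1})\ge\exp\{-\Gamma\Omega(1-V(\widehat\omega_\ell))\}$.

Write $v(h)=(a,b)$. Feasibility gives $a+b\ge1$, so by (\ref{eq:clause}),
\[
1-V(\widehat\omega_\ell)=\E\frac{(a-b)^2}{2(a+b)\|\varphi\|^2}\le\E\frac{(a-b)^2}{2\|\varphi\|^2}
=\E_\varphi\frac2{\|\varphi\|^2}\sum_{Q\ni1}\varphi_Q^2\,\theta_\ell^{|Q|-1}.
\]
By permutation symmetry, the right side is $F(\theta_\ell)/\Omega$.

By (\ref{eq:parseval}), sets with $|Q|\le k/4$ carry at most half of $\sum_Q|Q|\varphi_Q^2$. The other sets have $|Q|-1\ge k/8$. Since $F(1)=1$, the first bound on $F$ follows. The second follows from (\ref{eq:parseval}) and the inequality $r\theta^{r-1}\le2\theta(r-1)\theta^{r-2}\le2\theta/(1-\theta)$, valid for integers $r\ge2$.
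\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take any sequence of ensembles with $k\to\infty$. Passing to a subsequence, assume that $\lambda_k\to\lambda$. Since $\gamma_*$ is continuous, it suffices to take $\Gamma=\log k+\log\log k+\gamma$ and show, for large $k$, that the problem is tree-solvable if $\gamma>\gamma_*(\lambda)$ and is not if $\gamma<\gamma_*(\lambda)$. Theorem~\ref{thm:compare} applies by Lemma~\ref{lem:binhyp}.

\emph{Upper bound:} If $\gamma>\gamma_*(\lambda)$, then $\theta_\ell\ge1-B(\omega_\ell)\ge1-1/(K\Gamma)$ for all $\ell$.

\emph{Lower bound:} Let $\gamma<\gamma_*(\lambda)$. The sequence $\theta_\ell$ decreases to a limit $\theta$, and $1-\theta\ge e^{-\Gamma F(\theta)}$. By Theorem~\ref{thm:compare}(b), $z=K\Gamma(1-\theta)$ tends to infinity with $k$.

Suppose that $1-\theta\le8/K$. Then $\theta^{k/8}\le e^{-K(1-\theta)/8}\le1-K(1-\theta)/16$, so $F(\theta)\le1-K(1-\theta)/32$. This gives $z\ge e^{-\gamma+o(1)+z/32}$, which fails for large $k$.

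Hence $1-\theta>8/K$, and so $F(\theta)\le3/4$. It follows that $1-\theta\ge e^{-3\Gamma/4}\ge K^{-4/5}$. The second bound on $F$ now gives $\theta\le\Gamma F(\theta)\le4\Gamma K^{-1/5}\theta$. For large $k$ this forces $\theta=0$.
\end{proof}

\section{Tree reconstruction: the case of proper $q$-colorings}\label{sec:color}

Set $\Omega=K=q-1\ge2$ and $\Gamma=d/K$. Let $\eta$ be the number of children of a vertex. Let $X=X^{(\ell)}$ be the conditional law of the color of the root, given the tree and generation $\ell$. It is an exchangeable random probability vector. Given that the root has color $c$, the observation has a law $\Prob_c$ with density $qX_c$.

We apply Theorem~\ref{thm:compare} to the problem of telling color $1$ from color $2$. If the root has color $c$, the observation below one child has density $q(1-X_c)/K$, where $X$ now refers to the child. Thus the measures defined by
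\[
\omega_\ell[g]=q\,\E\,g(X_1,X_2),\qquad\widehat\omega_\ell[g]=\frac qK\,\E\,g(1-X_1,1-X_2)
\]
satisfy $\omega_0=0$ and $\omega_{\ell+1}=\E\,\widehat\omega_\ell^{*\eta}$. The mass of $\omega_\ell$ is $u_\ell=\Prob_1(X_2>0)$.

\begin{lemma}\label{lem:colhyp}
The hypotheses (\ref{eq:H1}) and (\ref{eq:H2}) hold with $\lambda'=0$. Moreover,
\begin{equation}\label{eq:link}
2q\,\E X_1(1-X_1)\ge KV(\omega_\ell)-(Ku_\ell)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\Prob_1(X_1^{(\ell)}=1)\ge1-Ku_\ell$. A color is excluded at the root exactly when some child is known to have it. Under $\Prob_1$, each child excludes a given color $c\ne1$ with probability $s/K$, and excludes at most one color. For both laws of $\eta$ it follows that
\[
u_{\ell+1}=\E(1-s/K)^\eta\le e^{-\Gamma s},\qquad
\Prob_1\big(X_2^{(\ell+1)}X_3^{(\ell+1)}>0\big)=\E(1-2s/K)^\eta\le u_{\ell+1}^2 .
\]

Let $\psi$ be any concave function with $0\le\psi(a,b)\le a$ and $\psi(a,0)=0$. It is nondecreasing and subadditive in $b$. If $n_+$ is the number of colors $c\ge2$ with $X_c>0$, then
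\[
0\le\sum_{c\ge2}\psi(X_1,X_c)-\psi(X_1,1-X_1)\le X_1\binom{n_+}2 .
\]
Since $2q\,\E X_1\binom{n_+}2=K(K-1)\Prob_1(X_2X_3>0)$, we obtain
\begin{equation}\label{eq:psi}
0\le2qK\,\E\psi(X_1,X_2)-2q\,\E\psi(X_1,1-X_1)\le(Ku_\ell)^2 .
\end{equation}
The choice $\psi=ab/(a+b)$ gives (\ref{eq:link}).

Now let $g\in\cG$, and take $\psi$ from Lemma~\ref{lem:g}(c). The first term in (\ref{eq:psi}) is then $K(A_0\omega_\ell)[g]$. For $x,y\in[0,1]$,
\[
0\le g(1-x,1-y)-g(1-x,1)-g(1,1-y)+g(1,1)\le\sqrt{xy}.
\]
The lower bound is Lemma~\ref{lem:g}(b). For the upper bound, the expression is at most $g(1,1)-g(1,1-y)\le y$ by monotonicity and concavity, and likewise at most $x$. Insert this in
\[
D_\ell[g]=q\,\E\,g(1-X_1,1-X_2)-(q-2)g(1,1),
\]
and use $q\,\E(1-X_1)=K$. The result is
\[
0\le D_\ell[g]-2q\,\E\psi(X_1,1-X_1)\le B(\omega_\ell).
\]
This proves $D_\ell[g]\ge0$ and, with (\ref{eq:psi}), it proves (\ref{eq:H2}). Finally, Jensen's inequality gives $\widehat\omega_\ell[g]\le g(1,1)$, so $D_\ell[g]\le g(1,1)$.
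\end{proof}

Put $y_\ell=(q^2\E X_1^2-1)/K\in[0,1]$, so that $1-y_\ell=\frac{q^2}K\E X_1(1-X_1)$. This sequence is nonincreasing, and it tends to zero exactly when the problem is not tree-solvable. The next lemma plays the role of the estimates in \cite{Sly}.

\begin{lemma}\label{lem:colscalar}
With $\Gamma'=(1+2/K)\Gamma$, we have $\displaystyle 1-y_{\ell+1}\ge\frac q{q-2+2e^{\Gamma'y_\ell}}$.
\end{lemma}

\begin{proof}
Write $y=y_\ell$ and $\zeta_c=(1-qX_c)/K\le1/K$. The $\zeta_c$ are exchangeable, have sum zero, and satisfy $\E\zeta_1^2=y/K$. Hence
\[
\E\zeta_1\zeta_2=-\frac y{K^2},\qquad\E\zeta_1^2\zeta_2\le\frac y{K^2},\qquad
\E\zeta_1\zeta_2\zeta_3=\frac{2\,\E\zeta_1^3}{K(K-1)}\le\frac y{K^2}.
\]
It follows that $\E(1+\zeta_1)(1+\zeta_2)=1-y/K^2$, and that
\[
\E(1+\zeta_1)^2(1+\zeta_2)\le1+\frac yK-\frac y{K^2},\qquad
\E(1+\zeta_1)(1+\zeta_2)(1+\zeta_3)\le1-\frac{2y}{K^2}.
\]

Let $L_c=\prod_{i=1}^\eta(1+\zeta_c^i)$, where the $\zeta^i$ are independent copies of $\zeta$. A mixed moment of the $L_c$ is obtained from the corresponding moment $t$ of the $1+\zeta_c$ as $e^{d(t-1)}$ in the Poisson case, and as $t^d$ in the $d$-ary case. In both cases $(\E L_1L_2)^2\ge e^{-3dy/K^2}$, and
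\[
\E L_1^2L_2\le e^{\Gamma'y}(\E L_1L_2)^2,\qquad\E L_1L_2L_3\le(\E L_1L_2)^2 .
\]

With respect to this product law, the observation at depth $\ell+1$ has density $q^{-1}\sum_cL_c$, and $X^{(\ell+1)}$ is proportional to $(L_1,\dots,L_q)$. Put $T=\sum_{c\ge2}L_c$. By the Cauchy--Schwarz inequality,
\[
1-y_{\ell+1}=\frac qK\,\E\frac{L_1T}{L_1+T}\ge\frac qK\,\frac{(\E L_1T)^2}{\E L_1T(L_1+T)}
=\frac{q\,(\E L_1L_2)^2}{2\,\E L_1^2L_2+(q-2)\,\E L_1L_2L_3}.
\]
The two moment bounds finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $d=q\{\log q+\log\log q+\gamma+o(1)\}$, so that $\Gamma=\log K+\log\log K+\gamma+o(1)$. Theorem~\ref{thm:compare} applies by Lemma~\ref{lem:colhyp}.

If $\gamma>\gamma_*(0)$, then for large $q$ and all $\ell$,
\[
\|\Prob_1-\Prob_2\|_{\rm TV}=1-\omega_\ell[\min(a,b)]\ge1-B(\omega_\ell)\ge1-1/(K\Gamma).
\]
So the problem is tree-solvable.

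Let $\gamma<\gamma_*(0)$ and $y=\lim_\ell y_\ell$. For fixed $\ell$, Eq.~(\ref{eq:link}) gives $\Gamma(1-y)\ge\frac12K\Gamma V(\omega_\ell)-o(1)$. So $z=\Gamma(1-y)$ tends to infinity with $q$. By Lemma~\ref{lem:colscalar},
\[
\frac y{1-y}\le\frac2q\big(e^{\Gamma'y}-1\big).
\]
If $y\ge1/2$, this gives $1/(2z)\le(2+o(1))e^{\gamma-z}$, which fails for large $q$. Hence $y<1/2$, and then $y\le\frac2q\Gamma'e^{\Gamma'/2}y=o(1)\,y$. So $y=0$ for large $q$. The statement about random graphs follows from Theorem~\ref{thm:known}.
\end{proof}

\appendix
\section{Partition function and local statistics for binary CSPs}\label{sec:app}

In this appendix we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:tree}. Assume conditions 1--4, $k\ge k_0(\eps)$ and $\alpha\le(1-\eps)\Omega_k\log2$. Asymptotic notation now refers to $n\to\infty$. Define
\[
I(\theta)=\frac{1+\theta}2\log(1+\theta)+\frac{1-\theta}2\log(1-\theta),\qquad
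\chi(\theta)=\E_\varphi\frac{\sum_{Q\ne\emptyset}\varphi_Q^2\theta^{|Q|}}{\|\varphi\|^4}\ge0 .
\]

\begin{lemma}\label{lem:rate}
There is a $c>0$ such that $\alpha\chi(\theta)\le I(\theta)-c\theta^2$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $s=\sum_{|Q|>k/4}\varphi_Q^2$. By (\ref{eq:parseval}), $k\beta/2\le ks+k(\beta-s)/4$, so $s\ge\beta/3$. Therefore
\[
\Omega_k\chi(\theta)\le\tfrac23\theta^2+\tfrac13|\theta|^{k/4}.
\]
Choose $\theta_0<1$ with $I(\theta_0)\ge(1-\eps/2)\log2$. For $|\theta|\ge\theta_0$, use $\alpha\chi\le(1-\eps)\log2$. For $|\theta|\le\theta_0$ and large $k$ we have $|\theta|^{k/4}\le\theta^2/10$. Then $\alpha\chi(\theta)\le0.49\,\theta^2$, while $I(\theta)\ge\theta^2/2$.
\end{proof}

Let $Z$ be the number of solutions, and put $W=2^{-n}\prod_{a\le m}\|\varphi_a\|^{-2}$. To bound $Z$ from below with high probability, we add the constraints one at a time, as Perkins and Xu \cite{PX} do for the perceptron.

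\begin{lemma}\label{lem:Z}
With high probability, $WZ\ge e^{-O(n^{1/4})}$.
\end{lemma}

\begin{proof}
Let $\cB=\{x:|\sum_ix_i|\le1\}$, and let $\cB_t$ consist of the elements of $\cB$ that satisfy the first $t$ constraints. Put
\[
M_t=\frac{|\cB_t|}{|\cB|\prod_{a\le t}\|\varphi_a\|^2}.
\]
Let $\langle\cdot\rangle_t$ be the average over independent uniform $x,x'\in\cB_t$, and let $R=x\cdot x'/n$.

For fixed $x,x'\in\cB$, the expectation of $\|\varphi\|^{-4}$ times the indicator that both satisfy one random constraint is $1+\chi(R)+O(1/n)$. At most $2^ne^{-nI(R)}$ vectors have overlap $R$ with a given $x$. So Lemma~\ref{lem:rate} gives
\[
\E\big[M_t^2\langle e^{cnR^2}\rangle_t\big]=O(n2^n/|\cB|)=O(n^{3/2}).
\]
By Markov's inequality, w.h.p.
\begin{equation}\label{eq:good}
M_t^2\langle e^{cnR^2}\rangle_t\le n^3
\end{equation}
holds for all $t\le m$.

Put $C=3\cdot2^k/c$ and $L_t=n^{1/4}e^{6Ct/n}$. Call $t$ \emph{good} if (\ref{eq:good}) holds and $M_t\ge e^{-L_t}$. At a good time $\langle e^{cnR^2}\rangle_t\le e^{3L_t}$. Jensen's and Markov's inequalities then give
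\[
\langle R^2\rangle_t\le\frac{3L_t}{cn},\qquad\langle R^4\rangle_t\le\Big(\frac{4L_t}{cn}\Big)^2+e^{-L_t}=O(n^{-3/2}).
\]

Condition on the first $t$ constraints, with $t$ good. Let the next one have clause $\varphi$ and variables $i(1),\dots,i(k)$, and write $Y_Q=\langle\prod_{j\in Q}x_{i(j)}\rangle_t$. Then $\E Y_Q^2=\langle R^{|Q|}\rangle_t$, and
\[
U_t:=\frac{M_{t+1}}{M_t}-1=\|\varphi\|^{-2}\sum_{Q\ne\emptyset}\varphi_QY_Q\in[-1,1].
\]
Only sets of even size occur. Hence $\E U_t=O(n^{-2})$, and by Cauchy--Schwarz, $\E U_t^2\le2^k\langle R^2\rangle_t\le CL_t/n$.

We claim that $\Prob(U_t<-3/4)=O(n^{-9/8})$. On this event, fewer than a quarter of the elements of $\cB_t$ satisfy the new constraint. By feasibility, $\sum_{Q\not\ni j}\varphi_Qx_Q\ge1/2$ for every $j\in[k]$ and every $x\in\{-1,1\}^k$. So every $j$ lies in a set $Q$ of even size with $|Y_Q|\ge2^{-k-1}$. These sets cover $[k]$, so either one of them has size at least $4$, or two of them are distinct pairs.

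By Markov's inequality, a set of size at least $4$ occurs with probability $O(\langle R^4\rangle_t)=O(n^{-3/2})$. Two disjoint pairs occur with probability $O(\langle R^2\rangle_t^2)=O(n^{-3/2})$, by independence. For overlapping pairs, consider the matrix $P_{ij}=\langle x_ix_j\rangle_t$. It is positive semidefinite with unit diagonal, so
\[
\sum_jP_{ij}^2=(P^2)_{ii}\le\|P\|_{\rm op}\le\|P\|_{\rm F}=n\langle R^2\rangle_t^{1/2}.
\]
Therefore $n^{-3}\sum_{i,j,l}P_{ij}^2P_{il}^2\le\langle R^2\rangle_t^{3/2}=O(n^{-9/8})$, and the claim follows.

Let $\tau$ be the first time that is not good, or $m$ if there is no such time up to $m$. By the claim, w.h.p.\ $U_t\ge-3/4$ for all $t<\tau$, and then $\log(1+U_t)\ge U_t-2U_t^2$. The conditional means of the terms $U_t-2U_t^2$, for $t<\tau$, have sum at least $-\sum_{t<\tau}3CL_t/n\ge-L_\tau/2$. Their conditional variances have sum $O(n^{1/4})$. By Chebyshev's inequality for the stopped martingale, w.h.p.
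\[
\log M_\tau\ge-L_\tau/2-n^{1/4}/2\ge-L_\tau .
\]
With (\ref{eq:good}), this shows that w.h.p.\ $\tau$ is good, so that $\tau=m$. Finally, $WZ\ge2^{-n}|\cB|M_m$.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{thm:main}.}
Satisfiability follows from Lemma~\ref{lem:Z}. Fix $r\ge1$ and $\delta>0$. For a solution $x$, let $f_i(x)$ be the absolute value of the mean of $x_i'$ over the solutions $x'$ that agree with $x$ at distance at least $r$ from $i$. It depends only on the instance and on $x$ within distance $r$ of $i$. By balance $\mu_i$ is uniform, so
\begin{equation}\label{eq:tv}
\|\mu_{i,\sim r}-\mu_i\mu_{\sim r}\|_{\rm TV}=\frac12\sum_x\mu(x)f_i(x).
\end{equation}
Call a solution \emph{atypical} if $|n^{-1}\sum_if_i(x)-\E|H_r||>\delta$. We show that w.h.p.\ only a vanishing fraction of the solutions are atypical. Write $\bar x=n^{-1}\sum_ix_i$.

\smallskip
\emph{Assignments with $|\bar x|>n^{-1/8}$.} With high probability, each clause $\varphi$ is used at least $(m-n^{2/3})p(\varphi)$ times. Condition on such a list of clauses. Then
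\[
W\,\Prob(x\text{ is a solution})=2^{-n}\prod_a\frac{\|\varphi_a\|_{\bar x}^2}{\|\varphi_a\|^2}\le2^{-n}\,2^{n^{2/3}},
\]
by condition 4 and because each ratio is at most $2$. There are at most $2^{n+1}e^{-n^{3/4}/2}$ assignments in this range. By Markov's inequality and Lemma~\ref{lem:Z}, w.h.p.\ they form a vanishing fraction of the solutions.

\smallskip
\emph{Assignments with $|\bar x|\le n^{-1/8}$.} Let $\Prob_x$ be the planted law. Under it the constraints are independent, and the law of each is reweighted in proportion to $\varphi(x_{i(1)},\dots,x_{i(k)})/\|\varphi\|^2$. The normalizing constant is $1+o(1)$, so
\begin{equation}\label{eq:plant}
\E\big[W\,\mathbb I(x\text{ is an atypical solution})\big]=2^{-n}e^{o(n)}\,\Prob_x(x\text{ is atypical}).
\end{equation}
Under $\Prob_x$, up to an error $o(1)$, each clause has law $p$ and its arguments take a uniform satisfying assignment. Given those values, its variables are uniform among the variables with these values. By the usual exploration argument, the depth-$r$ neighborhood of a uniform variable, with the values of $x$, converges in law to that of the root of $\tCSP(\alpha,p)$ with its random assignment. The convergence is uniform in $x$. In particular the mean of $n^{-1}\sum_if_i$ tends to $\E|H_r|$.

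Let $\xi_i$ be the indicator that all variables within distance $r$ of $i$ have degree at most $d_0$. Choose $d_0$ so that $n^{-1}\sum_i(1-\xi_i)$ has mean at most $\delta/10$ for large $n$. Adding a constraint can change $\xi_i$ or $\xi_if_i$ only if $i$ is joined to one of its variables by a path of length at most $r$ whose vertices have degree at most $d_0$. So replacing one constraint changes $\sum_i\xi_i$ and $\sum_i\xi_if_i$ by a bounded amount. Apply Azuma's inequality to both sums, and use $0\le f_i-\xi_if_i\le1-\xi_i$. This gives $\Prob_x(x\text{ is atypical})\le e^{-c'n}$ for some $c'>0$, uniformly in $x$.

Sum (\ref{eq:plant}) over $x$, and apply Markov's inequality and Lemma~\ref{lem:Z}. With high probability, the atypical solutions in this range also form a vanishing fraction.

\smallskip
The variables are exchangeable and $\delta$ is arbitrary, so (\ref{eq:tv}) gives
\[
\lim_{n\to\infty}\E\|\mu_{i,\sim r}-\mu_i\mu_{\sim r}\|_{\rm TV}=\tfrac12\,\E|H_r| .
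\]
Thus the problem is solvable exactly when it is tree-solvable. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:tree}, with $\alpha_{\rm r}=\alpha_{\rm tree}$.\hfill$\Box$

\end{document}
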